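\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{conv}{Conventions}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exm}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bff}{{\mathbf f}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Degenerations of Aspherical Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

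\begin{abstract}
We determine how $K(\pi,1)$ hyperplane arrangements can degenerate.  In
every rank, an essential limit of $K(\pi,1)$ arrangements acquires no new
linear dependence unless two of its hyperplanes merge.  The obstruction
is a retract of the fundamental group whose cohomological dimension is too
large.  It follows that a $K(\pi,1)$ arrangement with a movable hyperplane
is a product or is linearly fibered.  In rank three we also treat merging.
Using the recent proof of Whitehead's asphericity conjecture, we show that
the $n$-tuples of lines with aspherical complement form a projective
variety, as do the plane curves of a given degree with aspherical
complement.  As an application, we answer M\"ucksch's question on
restrictions of $K(\pi,1)$ arrangements for towers of linear fibrations
with fibers of dimension at most two.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\bff=(f_1,\dots,f_n)$ be an $n$-tuple of nonzero linear forms on
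$V=\C^\ell$.  Their kernels form a hyperplane arrangement, with complement
\[
M(\bff)=\{v\in V\mid f_i(v)\ne 0 \text{ for } 1\le i\le n\}
\]
and group $G(\bff)=\pi_1(M(\bff))$.  The arrangement is $K(\pi,1)$ if
$M(\bff)$ is aspherical.  Fiber-type arrangements \cite{FR1}, simplicial
arrangements \cite{De}, and reflection arrangements \cite{Be} have this
property, and deciding which other arrangements have it is one of the main
problems of the subject, see \cite{FR3}.  Our general reference is Orlik
and Terao \cite{OT}.

Arrangements come in families, and the following result governs families
with fixed combinatorics.

\begin{thm*}[Randell \cite{Ra}]
In a smooth one-parameter family of arrangements with constant
intersection lattice, the complements form a trivial bundle.  In
particular, they are all diffeomorphic.
\end{thm*}

This paper concerns the limits of such families, where the lattice
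changes.  There are two ways for it to change.  Hyperplanes may merge, or
distinct hyperplanes may become linearly dependent.  The first is familiar
from the fiber-type case.  The bundles involved there are pulled back from
configuration space bundles, and their monodromy is generated by loops
about the loci where punctures of the fiber merge, see Cohen \cite{Co}.

Our main result, Theorem~\ref{thm:main}, says that for $K(\pi,1)$
arrangements of any rank the second kind of change never occurs without the
first.  If a sequence of $K(\pi,1)$ arrangements converges to an essential
arrangement, and the hyperplanes through a flat of the limit remain
distinct, then these hyperplanes already met in a flat of the same
codimension.  So the realization space of a $K(\pi,1)$ arrangement, or more
precisely its connected component, is closed among essential arrangements
of distinct hyperplanes.  The proof rests on a statement valid for all
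arrangements: each flat of the limit through which no merging occurs gives
a retract of the groups of the nearby arrangements
(Theorem~\ref{thm:retract}).

This is a test for asphericity which asks only for a deformation.  It
needs no real structure and no presentation of the group.  It yields a
partial converse to the fibration theorem for modular flats: if one
hyperplane of a $K(\pi,1)$ arrangement can be moved without changing the
lattice, then the arrangement is a product or fibers over an arrangement of
rank two (Corollary~\ref{cor:movable}).  It also shows that the natural
one-parameter deformations of the full monomial arrangements of odd order
are not $K(\pi,1)$, although the monomial arrangements themselves are
fiber-type.

In rank three we can allow merging.  We show that every limit of aspherical
plane curve complements is aspherical, so that the $K(\pi,1)$ line
arrangements form a projective variety (Theorem~\ref{thm:closed}).  This
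step uses the proof of Whitehead's asphericity conjecture in the recent
preprint \cite{Wh}; Section~\ref{sec:limits} is independent of it.
M\"ucksch \cite[Problem~1.5]{Mu} asks whether restrictions of $K(\pi,1)$
arrangements are $K(\pi,1)$.  Over a modular flat, the fibers of a
restriction are limits of fibers of the given arrangement.  We use this to
give a positive answer, in every rank, for towers of linear fibrations with
fibers of dimension at most two (Theorem~\ref{thm:restrict}).

The idea of obstructing asphericity by a subgroup of excessive
cohomological dimension is due to Falk and Randell \cite{FR2}, who also
proved that $K(\pi,1)$ arrangements are formal.  M\"ucksch
\cite[Theorem~4.1]{Mu} finds such subgroups in restrictions.  Our
retraction is modeled on Oka's retraction onto a localization, see
\cite[Lemma~1.1]{Pa1}.  Those results concern a single arrangement, while
ours compare an arrangement with its limits.  They do not characterize
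$K(\pi,1)$ arrangements, and give no obstruction for rigid ones.  We have
not been able to treat merging in rank four or more, and M\"ucksch's
problem remains open in general.

\begin{conv}
Arrangements are central, and $M(\A)$ and $G(\A)$ denote the complement
and group of $\A$.  A \emph{flat} is an intersection of hyperplanes of
$\A$, the space $V$ included.  For a flat $X$, the localization $\A_X$
consists of the hyperplanes containing $X$, and the restriction $\A^X$ is
the arrangement cut out on $X$ by the other hyperplanes.  A flat $X$ is
\emph{modular} if $X+Y$ is a flat for every flat $Y$.  Limits are taken in
the classical topology.
\end{conv}

\section{Limits of Arrangements} \label{sec:limits}

\subsection{Realization Spaces and Plane Sections}
\
\medskip

In this section, we fix terminology and record two standard facts in the
form in which we need them.

\begin{defn}
A \emph{configuration} is an $n$-tuple $\bff$ of nonzero linear forms on
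$V=\C^\ell$.  For $I\subseteq\{1,\dots,n\}$, write $\bff_I=(f_i)_{i\in I}$,
and let $\rank\bff_I$ be the dimension of the span of these forms.  The
function $I\mapsto\rank\bff_I$ is the \emph{matroid} of $\bff$.  The
configurations with a given matroid form its \emph{realization space}.  A
configuration is \emph{essential} if it has rank $\ell$, and \emph{simple}
if no two of its forms are proportional.
\end{defn}

A realization space is a locally closed algebraic set, so it is locally
path connected, and any two points of a connected component are joined by a
smooth path in it.  By Randell's theorem, the $K(\pi,1)$ property is
constant on each component.  If $\bff^\nu\to\bff$, then
\begin{equation} \label{eq:semi}
\rank\bff^\nu_I\ \ge\ \rank\bff_I\qquad\text{for all $I$ and all large $\nu$.}
\end{equation}

\begin{lem} \label{lem:plane}
Let $\B$ be an arrangement in $V$ of rank at least two, and let
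$\Pi\subseteq V$ be an affine plane such that
\begin{enumerate}
\item the hyperplanes of $\B$ cut out lines on $\Pi$, any two of which meet
in exactly one point; and
\item three of these lines are concurrent only if the corresponding forms
are linearly dependent.
\end{enumerate}
Then $\pi_1(\Pi\cap M(\B))\to G(\B)$ is an isomorphism.
\end{lem}

\begin{proof}
The affine embeddings $e:\C^2\to V$ whose images satisfy (1) and (2) form a
Zariski open subset of a vector space, hence a connected set.  On this set,
the lines $e^{-1}(H)$, $H\in\B$, together with the line at infinity, have
constant intersection lattice.  By Randell's theorem, whether $e$ induces
an isomorphism $\pi_1(e^{-1}M(\B))\to G(\B)$ does not depend on $e$.  For
generic $e$ it does so by the Zariski theorem of Hamm and L\^e \cite{HL}.
\end{proof}

\begin{lem} \label{lem:top}
If $\B$ has rank $r$, then $H^r(G(\B);\Q)$ contains a nonzero product of
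classes of degree one.
\end{lem}

\begin{proof}
The winding numbers of $r$ independent defining forms are classes in
$H^1(G(\B);\Q)$.  The image of their product in $H^r(M(\B);\Q)$ is nonzero
by the theorems of Brieskorn and Orlik--Solomon, see
\cite[Section~5.4]{OT}.
\end{proof}

\subsection{The Retraction}
\
\medskip

Let $\bff^\nu\to\bff$ be a convergent sequence of configurations, let $X$
be a flat of $\bff$, and put
\[
I(X)=\{i\mid f_i \text{ vanishes on } X\}.
\]
We say that there is \emph{no merging at $X$} if $\bff_{I(X)}$ is simple.
The hyperplanes of $\bff^\nu$ indexed by $I(X)$ need not meet in a flat
near $X$, and their rank may exceed $\codim X$.  We show that their group
nevertheless sits inside $G(\bff^\nu)$ as the group of a localization
would, together with a commuting free abelian group of rank $\dim X$.

\begin{thm} \label{thm:retract}
Let $\bff^\nu\to\bff$, with $\bff$ essential.  Let $X$ be a flat of $\bff$
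of codimension at least two at which there is no merging, and write
$I=I(X)$ and $d=\dim X$.  Then, for all large $\nu$, the group
$G(\bff^\nu_I)\times\Z^d$ is a retract of $G(\bff^\nu)$.
\end{thm}

\begin{proof}
It suffices to show that every subsequence contains a term for which the
conclusion holds.  So we may pass to subsequences freely, and may assume
that all $\bff^\nu$ have the same matroid.

\smallskip\noindent\emph{Coordinates.}
Let $k=\codim X$, and let $u_1,\dots,u_k$ be a basis for the span of
$\bff_I$.  Since $\bff$ is essential, there are indices $j_1,\dots,j_d$ for
which the forms $w_s=f_{j_s}$ complete this to a basis of $V^*$.  In the
coordinates $(u,w)$ we have $V=\C^k\times\C^d$ and $X=0\times\C^d$.  The
forms $f_i$, $i\in I$, depend on $u$ alone, and the forms $f_j$,
$j\notin I$, are nonzero on $X$.

As $k\ge2$ and $\bff_I$ is simple, there is a two-dimensional subspace
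$P\subseteq\C^k\times0$ on which the $f_i$, $i\in I$, restrict to nonzero,
pairwise nonproportional forms.  The same is then true of the $f_i^\nu$ for
large $\nu$.  Fix a basis $p_1,p_2$ of $P$.

Let $\tau\subseteq I$ be a triple which is independent for $\bff^\nu$.
Regard $\bff^\nu_\tau$ as a surjection $V\to\C^3$, and set
\[
D^\nu_\tau(v)=\det\bigl(\bff^\nu_\tau(p_1),\ \bff^\nu_\tau(p_2),\
\bff^\nu_\tau(v)\bigr).
\]
The first two columns are independent, so $D^\nu_\tau$ is a nonzero linear
form on $V$.  It vanishes at $v$ exactly when the three lines cut out on
$v+P$ by $\bff^\nu_\tau$ are concurrent.  Rescale each $D^\nu_\tau$ to have
norm one, and pass to a subsequence so that $D^\nu_\tau\to D_\tau\neq0$ for
every such $\tau$.

\smallskip\noindent\emph{A family of balls.}
Let $\Lambda$ be the finite set consisting of the forms $f_j$, $j\notin I$,
and those $D_\tau$ which are nonzero on $X$.  Choose
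$r_1\gg\dots\gg r_d>0$, and let
\[
T=\{w\in\C^d\mid |w_s|=r_s \text{ for } 1\le s\le d\}.
\]
No form in $\Lambda$ vanishes on $0\times T$, since its first nonzero term
in $w$ dominates the others.  By compactness, there is $\delta>0$ such that
no form in $\Lambda$ vanishes on $\{|u|\le2\delta\}\times T$.

The remaining forms $D_\tau$ depend on $u$ alone.  Choose $u_0\in\C^k$ at
which none of them vanishes.  After scaling $u_0$, we may assume that
$|u_0|\le\delta$, and that the lines $\{p\in P\mid f_i(u_0+p)=0\}$,
$i\in I$, have all their pairwise intersections in the interior of the ball
$\Delta=\{p\in P\mid |p|\le\delta\}$.  Put
\[
Y=(u_0+\Delta)\times T\subset V.
\]
Since $Y$ is compact, we can fix $\nu$ so large that the following hold for
every $w\in T$.
\begin{enumerate}
\item[(a)] The lines $L_i(w)=\{p\in P\mid f_i^\nu(u_0+p,w)=0\}$, $i\in I$,
meet pairwise in single points, all in the interior of $\Delta$.
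\item[(b)] $D^\nu_\tau(u_0,w)\ne0$ for every independent triple $\tau$.
\item[(c)] The forms $f^\nu_j$, $j\notin I$, have no zero on $Y$, and
$|f^\nu_{j_s}-w_s|<r_s$ on $Y$ for $1\le s\le d$.
\end{enumerate}

\smallskip\noindent\emph{The bundle.}
Let $E=Y\cap M(\bff^\nu_I)$.  By (c), we have $E\subset M(\bff^\nu)$.  By
(a) and (b), three of the lines $L_i(w)$ are concurrent if and only if
their forms are dependent, so the incidences among these lines do not
depend on $w$.  Each line meets the interior of $\Delta$, and is therefore
transverse to every sphere $|p|=\rho$ with $\rho\ge\delta$.  Stratify $Y$
by the lines, their intersection points, and the boundary of $\Delta$.
The projection $Y\to T$ is then a proper stratified submersion.  By Thom's
first isotopy lemma, see \cite[Part~I, Section~1.5]{GM}, its restriction
$E\to T$ is a fiber bundle, with fiber
$F=\Delta\setminus\bigcup_{i\in I}L_i(w)$.

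Outside the interior of $\Delta$, the lines are disjoint and transverse to
the spheres.  Flowing inward along a vector field tangent to the lines
shows that $F$ is a deformation retract of
$P\setminus\bigcup_{i\in I}L_i(w)$.  By (a) and (b), Lemma~\ref{lem:plane}
applies to the affine plane $(u_0,w)+P$.  Hence the inclusion
$F\subset M(\bff^\nu_I)$ induces an isomorphism
\begin{equation} \label{eq:fiber}
\pi_1(F)\cong G(\bff^\nu_I).
\end{equation}

Now consider the maps
\[
E\ \hookrightarrow\ M(\bff^\nu)\ \xrightarrow{\ \theta\ }\
M(\bff^\nu_I)\times(\C^*)^d,\qquad
\theta(v)=\bigl(v,f^\nu_{j_1}(v),\dots,f^\nu_{j_d}(v)\bigr).
\]
By (c), the second component of the composite is homotopic to the bundle
projection $E\to T\subset(\C^*)^d$.  So the composite induces a map from
the extension
\[
1\to\pi_1(F)\to\pi_1(E)\to\pi_1(T)\to1
\]
to the product extension of $\Z^d$ by $G(\bff^\nu_I)$.  This map is an
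isomorphism on the quotients, and on the kernels by \eqref{eq:fiber}.  Thus
$\pi_1(E)\to G(\bff^\nu)\to G(\bff^\nu_I)\times\Z^d$ is an isomorphism, and
the theorem follows.
\end{proof}

\subsection{Aspherical Arrangements}
\
\medskip

Comparing the cohomological dimension of this retract with the dimension of
the complement gives our main result.

\begin{thm} \label{thm:main}
Let $\bff^\nu\to\bff$, where each $\bff^\nu$ is $K(\pi,1)$ and $\bff$ is
essential.  If there is no merging at the flat $X$ of $\bff$, then
\[
\rank\bff^\nu_{I(X)}=\codim X\qquad\text{for all large $\nu$.}
\]
\end{thm}

\begin{proof}
If $\codim X\le1$, then $I(X)$ has $\codim X$ elements, and there is
nothing to prove.  Otherwise, take $\nu$ large, and write
$r=\rank\bff^\nu_{I(X)}$ and $d=\dim X$.  By Lemma~\ref{lem:top} and the
K\"unneth formula, the group $G(\bff^\nu_{I(X)})\times\Z^d$ has nonzero
rational cohomology in degree $r+d$.  By Theorem~\ref{thm:retract}, so does
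$G(\bff^\nu)$.  Since $M(\bff^\nu)$ is aspherical and is an affine variety
of dimension $\ell$, the cohomology of $G(\bff^\nu)$ vanishes above degree
$\ell$.  Hence $r\le\ell-d=\codim X$.  The reverse inequality is
\eqref{eq:semi}.
\end{proof}

\begin{cor} \label{cor:closed}
Let $\bff$ be a simple essential configuration which is a limit of
$K(\pi,1)$ configurations $\bff^\nu$.  Then $\bff^\nu$ has the same matroid
as $\bff$ for all large $\nu$, and $\bff$ is $K(\pi,1)$.  Consequently, a
component of a realization space which consists of simple essential
$K(\pi,1)$ configurations is closed in the space of all simple essential
configurations.
\end{cor}

\begin{proof}
Given $J\subseteq\{1,\dots,n\}$, let $X$ be the common kernel of $\bff_J$.
Then $J\subseteq I(X)$, and for large $\nu$,
\[
\rank\bff_J\le\rank\bff^\nu_J\le\rank\bff^\nu_{I(X)}=\codim X=\rank\bff_J .
\]
So the matroids agree.  As realization spaces are locally path connected,
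$\bff$ lies in the same component as $\bff^\nu$ for large $\nu$.
\end{proof}

\begin{exm}
Neither hypothesis on $\bff$ can be omitted from the statement about
matroids.  The Boolean configurations $(x,y,x+y+tz)$ converge, as $t\to0$,
to a simple configuration of rank two.  The fiber-type configurations
$(z,y,x,x-z,x-tz)$ converge, as $t\to1$, to an essential configuration in
which two hyperplanes have merged.
\end{exm}

\begin{rem}
The class used in the proof of Theorem~\ref{thm:main} is a product of
classes of degree one.  Since $H^2(G(\bff^\nu);\Q)$ injects into
$H^2(M(\bff^\nu);\Q)$, such a product vanishes above degree $\ell$ whenever
the Orlik--Solomon algebra is quadratic.  So the theorem also holds with
``quadratic'' in place of ``$K(\pi,1)$.''  In that case it is closely
related to Falk's combinatorial results on line-closure \cite{Fa}.  For
$K(\pi,1)$ arrangements, it is not a statement about matroids alone.  The
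non-Fano arrangement is simplicial, hence $K(\pi,1)$, yet making one more
triple dependent turns its matroid into the Fano matroid, which is simple
and of the same rank.  The theorem allows this because the Fano matroid has
no complex realization.
\end{rem}

We next apply Corollary~\ref{cor:closed} to the motion of a single
hyperplane.  Let $\A$ be essential, let $H\in\A$, and write
$\A'=\A\setminus\{H\}$.  If $\A'$ is not essential, then
$M(\A)$ is a product with a factor $\C^*$ corresponding to $H$.  Otherwise,
let $S(H)$ be the sum of all flats of $\A'$ contained in $H$.  A hyperplane
which replaces $H$ without changing the matroid must contain $S(H)$, so $H$
can move only if $S(H)\ne H$.

\begin{cor} \label{cor:movable}
Let $\A$ be $K(\pi,1)$, and let $H\in\A$ be such that $\A'$ is essential.
Then either $S(H)=H$, or $S(H)$ is a modular flat of $\A$ of codimension
two.
\end{cor}

\begin{proof}
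Suppose $S(H)\neq H$, and choose a subspace $L$ of codimension two in $V$
with $S(H)\subseteq L\subset H$.  The hyperplanes containing $L$ form a
projective line.  Call one of them \emph{good} if every flat of $\A'$ which
it contains lies in $L$.  The hyperplane $H$ is good, and all but finitely
many others are good.  The arrangements $\A'\cup\{K\}$ with $K$ good all
have the same matroid, and they form a connected family.  So they are all
$K(\pi,1)$.

Let $Y$ be a one-dimensional flat of $\A'$ not contained in $L$.  The
hyperplane $L+Y$ is a limit of good hyperplanes.  If it did not belong to
$\A'$, then $\A'\cup\{L+Y\}$ would be a simple essential limit of
$K(\pi,1)$ arrangements, with a different matroid since $L+Y$ contains $Y$.
This contradicts Corollary~\ref{cor:closed}.  Therefore
\begin{equation} \label{eq:pencil}
L+Y\in\A'\qquad\text{for every one-dimensional flat $Y\not\subseteq L$ of $\A'$.}
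\end{equation}

Since $\A'$ is essential, each of its flats is the sum of the
one-dimensional flats which it contains.  Applying this to $V$, we find two
distinct hyperplanes of the form \eqref{eq:pencil}.  So $L$ is a flat of
$\A'$, and hence $L=S(H)$.  Finally, let $Z$ be a flat of $\A$.  If $L+Z$
equals $L$ or $V$, it is a flat, so assume that it is a hyperplane.  If
$Z\subseteq H$, then $L+Z=H$.  If not, then $Z$ is a flat of $\A'$, and
contains a one-dimensional flat $Y\not\subseteq L$ of $\A'$.  In this case
$L+Z=L+Y$ belongs to $\A'$.  Thus $L$ is modular.
\end{proof}

In the second case of the corollary, $M(\A)$ is a bundle over the
complement of an arrangement of rank two, by Theorem~\ref{thm:modular}
below.

\subsection{Deformations of Monomial Arrangements}
\
\medskip

We illustrate the local form of Theorem~\ref{thm:main}.  For
$1\le i<j\le\ell$, fix a finite set $D_{i,j}\subset\Z$.  For $q\in\C^*$,
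let $\bff(q)$ be the configuration of the forms
\[
x_i\quad(1\le i\le\ell),\qquad
x_i-q^ax_j\quad(1\le i<j\le\ell,\ a\in D_{i,j}).
\]

\begin{prop} \label{prop:gain}
Suppose that $\bff(q)$ is $K(\pi,1)$ for some $q$ which is not a root of
unity.  Let $i<j<k$, let $a\in D_{i,j}$, $b\in D_{j,k}$, $c\in D_{i,k}$,
and assume that $s=a+b-c$ is nonzero.  Then one of $a$, $b$, $c$ is
congruent modulo $s$ to another element of its own set.
\end{prop}

\begin{proof}
Each minor of the matrix of $\bff(q)$ is zero or a product of a signed
power of $q$ and factors $1-q^m$ with $m\neq0$.  So the matroid of
$\bff(q)$ is the same for all $q$ which are not roots of unity.  These $q$
form the complement of a countable subset of $\C^*$, so any two are joined
by a smooth path of such values.  Thus all the corresponding $\bff(q)$ are
$K(\pi,1)$.

Let $q$ tend to a primitive $|s|$-th root of unity $\zeta$ through such
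values.  The limit $\bff(\zeta)$ is essential, and
$X=\{x_i=\zeta^ax_j,\ x_j=\zeta^bx_k\}$ is a flat of codimension two.  If
the conclusion fails, then $I(X)$ indexes exactly the three forms
\[
x_i-q^ax_j,\qquad x_j-q^bx_k,\qquad x_i-q^cx_k .
\]
There is no merging at $X$, but these forms have rank three when
$q^s\ne1$.  This contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{exm}
Let $\ell\ge3$ and $m\ge1$, and take $D_{i,j}=\{-m,\dots,m\}$ for all
$i<j$.  If $q$ is a primitive root of unity of order $r=2m+1$, then
$\bff(q)$ is the full monomial arrangement.  Its complement is the orbit
configuration space of $\Z/r\Z$ acting on $\C^*$, and it is fiber-type
\cite{Co}.  If $q$ is not a root of unity, then $\bff(q)$ is not
$K(\pi,1)$, as we see by taking $a=b=m$ and $c=-1$.  In particular, the
$K(\pi,1)$ property is not an open condition.  The choice
$D_{i,j}=\{1-m,\dots,m\}$, with $a=b=m$ and $c=1-m$, gives the same
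conclusion for the multiplicative analogues of the extended Shi
arrangements.
\end{exm}

\section{Line Arrangements and Bundles} \label{sec:lines}

\subsection{Limits of Plane Curves}
\
\medskip

In rank three, we now allow hyperplanes to merge.  The argument applies to
arbitrary plane curves.  For a nonzero form $g$ of degree $m\ge1$ in three
variables, possibly reducible or nonreduced, write
$U(g)=\PP^2\setminus\{g=0\}$.  If $g=f_1\cdots f_n$ is a product of linear
forms, then $M(\bff)\cong U(g)\times\C^*$.  We use the following result,
which answers a question asked by Whitehead in 1941.

\begin{thm}[{\cite[Corollary~C]{Wh}}] \label{thm:Wh}
Every connected subcomplex of an aspherical two-dimensional CW-complex is
aspherical.
\end{thm}

\begin{thm} \label{thm:closed}
Let $g^\nu\to g\ne0$ be a convergent sequence of forms of degree $m$.  If
each $U(g^\nu)$ is aspherical, then $U(g)$ is aspherical.  Consequently,
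\begin{enumerate}
\item the plane curves of degree $m$ with aspherical complement form a
Zariski closed subset of the projective space of all such curves; and
\item the $n$-tuples of lines with aspherical complement form a Zariski
closed subset of $(\check\PP^2)^n$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the smooth functions
\[
\psi(x)=\frac{|g(x)|^2}{\|x\|^{2m}},\qquad
\psi_\nu(x)=\frac{|g^\nu(x)|^2}{\|x\|^{2m}}
\]
on $\PP^2$.  Being semialgebraic, $\psi$ has finitely many critical values.
Choose $c>0$ smaller than all its positive critical values.  Then
$K=\{\psi\ge c\}$ is a compact manifold with boundary, and is a deformation
retract of $U(g)$.  In particular, it is connected.

We have $\psi_\nu\to\psi$ in the $C^1$ topology.  So for large $\nu$, the
number $c$ is a regular value of $(1-t)\psi+t\psi_\nu$ for all $t\in[0,1]$,
and $K_\nu=\{\psi_\nu\ge c\}$ is diffeomorphic to $K$.  Fix such a $\nu$.

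The function $\phi=-\log\psi_\nu$ on $U(g^\nu)$ is proper and bounded
below, and has $K_\nu$ as a regular sublevel set.  Its Levi form is a
positive multiple of the Fubini--Study form, so it is strictly
plurisubharmonic.  Its critical set is compact.  A small perturbation,
supported near the critical set, makes $\phi$ a strictly plurisubharmonic
Morse function without changing the sublevel set $K_\nu$.  All critical
points then have index at most two, as in Andreotti and Frankel \cite{AF}.
Hence $K_\nu$ has the homotopy type of a two-dimensional CW-complex, and
$U(g^\nu)$ is obtained from it, up to homotopy, by attaching cells of
dimension at most two.  So there is an aspherical two-dimensional
CW-complex with a subcomplex homotopy equivalent to
$K_\nu\simeq U(g)$.  By Theorem~\ref{thm:Wh}, the space $U(g)$ is
aspherical.

The projective space of curves of degree $m$ has a finite partition into
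constructible sets on which the homeomorphism type of $U(g)$ is constant,
by the generic triviality theorem of Verdier \cite[Corollaire~5.1]{Ve}.  So
the set in (1) is constructible.  We have shown that it is closed in the
classical topology, hence it is Zariski closed.  The set in (2) is the
preimage of the set in (1), for $m=n$, under the product map.
\end{proof}

Together with Corollary~\ref{cor:closed}, this describes the whole boundary
of a family of $K(\pi,1)$ line arrangements.

\begin{cor}
Let $R$ be a component of a realization space consisting of simple
essential $K(\pi,1)$ configurations of $n$ forms on $\C^3$.  Every
configuration in the closure of $R$ which does not lie in $R$ either has
rank at most two, or defines a $K(\pi,1)$ arrangement of fewer than $n$
planes.
\end{cor}

\begin{rem}
The Morse theory above works in every dimension, but Theorem~\ref{thm:Wh}
does not, as the pair $S^2\subset D^3$ shows.  We do not know whether every
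limit of $K(\pi,1)$ configurations of rank four is $K(\pi,1)$.
\end{rem}

\subsection{Restrictions}
\
\medskip

The bundles which define fiber-type arrangements have the following
generalization.  If $X$ is a flat of $\A$, write $\A/X$ for the arrangement
induced by $\A_X$ in $V/X$.

\begin{thm}[Terao \cite{Te}, Paris \cite{Pa2}, Falk and Proudfoot \cite{FP}]
\label{thm:modular}
If $X$ is a modular flat of $\A$, then the projection $V\to V/X$ restricts
to a locally trivial bundle $M(\A)\to M(\A/X)$.  The fiber over the class
of $v$ is
\[
F_v=(v+X)\setminus\bigcup_{H\in\A\setminus\A_X}H .
\]
\end{thm}

If $\A$ is $K(\pi,1)$, then so is $\A/X$ by Oka's lemma
\cite[Lemma~1.1]{Pa1}, and the homotopy sequence of the bundle shows that
the fiber is aspherical as well.

\begin{defn}
An essential arrangement is \emph{$2$-fibered} if it has a chain of modular
flats $0=X_0\subset X_1\subset\dots\subset X_m$ with
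$\dim X_i/X_{i-1}\le2$ for $1\le i\le m$, and $\codim X_m\le3$.
\end{defn}

Thus the complement is built from that of an arbitrary arrangement of rank
at most three by a tower of bundles, whose fibers are punctured lines or
complements of affine line arrangements.  Fiber-type arrangements are
$2$-fibered.  Unlike them, a $2$-fibered arrangement need not be
$K(\pi,1)$.

\begin{thm} \label{thm:restrict}
If $\A$ is $2$-fibered and $K(\pi,1)$, then the restriction $\A^Y$ is
$K(\pi,1)$ for every flat $Y$.
\end{thm}

\begin{proof}
We use induction on $m$.  If $m=0$, then $\A$ has rank at most three.  Its
proper restrictions have rank at most two, and so are $K(\pi,1)$.

Let $m\ge1$, and write $X=X_1$.  The arrangement $\A/X$ is $K(\pi,1)$, and
is $2$-fibered by means of the flats $X_i/X$.  By induction, its
restriction to the flat $(X+Y)/X$ is $K(\pi,1)$.

The flats of $\A^Y$ are the flats $Z$ of $\A$ contained in $Y$.  For such
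$Z$, the subspace $(X\cap Y)+Z=(X+Z)\cap Y$ is a flat.  So $X\cap Y$ is a
modular flat of $\A^Y$, and Theorem~\ref{thm:modular} gives a bundle
\begin{equation} \label{eq:resbundle}
M(\A^Y)\longrightarrow M\bigl(\A^Y/(X\cap Y)\bigr).
\end{equation}
We identify its base.  If $Z$ is a hyperplane of $\A^Y$ containing
$X\cap Y$, then $X+Z$ is a flat of $\A$ which contains $X$ and has
codimension one in $X+Y$.  Conversely, a flat $W$ with these two properties
equals $X+(W\cap Y)$, and $W\cap Y$ is a hyperplane of $\A^Y$ containing
$X\cap Y$.  So the isomorphism $Y/(X\cap Y)\cong(X+Y)/X$ identifies
$\A^Y/(X\cap Y)$ with the restriction of $\A/X$ to $(X+Y)/X$.  Hence the
base of \eqref{eq:resbundle} is aspherical.

It remains to show that the fiber is aspherical.  If $\dim(X\cap Y)\le1$,
it is a point or a punctured line.  Otherwise $\dim X=2$ and
$X\subseteq Y$, and the fiber is $F_y$ for a suitable $y\in Y$.  Choose a
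defining form $f_H$ for each $H\in\A$.  For any $v\in V$, we have
$F_v\cong U(g_v)$, where $g_v$ is the nonzero form
\[
g_v(x,z)=z\prod_{H\in\A\setminus\A_X}\bigl(f_H(x)+z\,f_H(v)\bigr),
\qquad (x,z)\in X\oplus\C .
\]
Choose $v^\nu\to y$ with $v^\nu\in M(\A_X)$.  Each $F_{v^\nu}$ is a fiber
of $M(\A)\to M(\A/X)$, and is therefore aspherical.  Since
$g_{v^\nu}\to g_y$, Theorem~\ref{thm:closed} shows that $F_y$ is
aspherical.
\end{proof}

\end{document}
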